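\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Whi}{\mathit{Whi}}
\newcommand{\Whih}{\widehat{\mathit{Whi}}}
\newcommand{\Oct}{\mathit{Oct}}

\title{UNIONS OF 3-PUNCTURED SPHERES IN NON-ORIENTABLE HYPERBOLIC 3-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida classified the unions of totally geodesic 3-punctured spheres in orientable hyperbolic 3-manifolds. We remove the orientability assumption, allowing one-sided spheres and infinite volume. The new types are chains labelled by binary words, ten further general types, and fifteen sporadic types. All of them occur. As an application, we obtain the optimal linear bound on the number of 3-punctured spheres in a non-orientable manifold in terms of its volume.
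\end{abstract}

\section{Introduction}

In this paper, a hyperbolic 3-manifold is a quotient $M=\HH/\Gamma$ by a torsion-free discrete group of isometries. We assume neither orientability nor finite volume. By a \emph{sphere} we mean an embedded totally geodesic 3-punctured sphere. In the orientable case, Adams~\cite{Ad} proved that essential 3-punctured spheres can be made totally geodesic, and Agol~\cite{Ag} determined those that are immersed but not embedded.

Distinct spheres may cross. A \emph{component} is the union $X$ of a maximal family of spheres connected through their intersections. Its \emph{type} is the homeomorphism type of $(N(X),X)$, where $N(X)$ is a regular neighborhood.

\begin{thm}[Yoshida~{\cite[Theorems 1.2 and 1.3]{Yo}}]\label{thm:Y}
A component in an orientable hyperbolic 3-manifold has one of the following types:
\begin{itemize}
\item (general types) $A_n$, $B_{2n}$, $T_3$, $T_4$;
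\item (special types) $\Whi_{2n}$, $\Whi'_{4n}$, $\mathit{Bor}_6$, $\mathit{Mag}_4$, $\mathit{Tet}_8$, $\mathit{Pen}_{10}$, $\Oct_8$, $\Whih_n$, $\widehat{\Whi'}_{2n}$, $\widehat{\mathit{Tet}}_2$, $\widehat{\mathit{Pen}}_4$, $\widehat{\Oct}_4$;
\item (infinite types) $B_\infty$, $\Whi_\infty$.
\end{itemize}
\end{thm}

Yoshida observed that this list is incomplete without orientability: a manifold of Adams and Sherman~\cite{AS} contains two spheres with three geodesics in common. Passing to the orientation cover does not settle the general case, because a sphere may be one-sided, and then it lifts to a 4-punctured sphere. We give the complete list. Call a binary word \emph{admissible} if it has no two consecutive 1's or consists entirely of 1's.

\begin{thm}\label{thm:main}
Let $X$ be a component consisting of finitely many spheres in a hyperbolic 3-manifold $M$. If $N(X)$ is orientable, then $X$ has a type in Theorem~\ref{thm:Y}. Otherwise it has one of the following types, where $w$ is an admissible word:
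\begin{itemize}
\item (general types)

$A(w)$, $B(w)$, $\overline A_1$, $E_1$, $E_2$, $E_3$, $\overline T_3$, $T_4(c)$ (five colorings $c$);
\item (cyclic types)

$\Whi(w,u)$, $\Whih(w,m)$;
\item (sporadic types)

$\Oct^3$, $\Oct^4$, $\Oct^6$, $Q_1,\dots,Q_4$, $R_1,\dots,R_8$.
\end{itemize}
For a cyclic or sporadic type, $M$ is the corresponding manifold of Section~\ref{sec:types}. Conversely, each of these types is the type of a component in a non-orientable hyperbolic 3-manifold of finite volume.
\end{thm}

\begin{thm}\label{thm:inf}
A component consisting of infinitely many spheres in a hyperbolic 3-manifold has the type $B_\infty(w)$ or $\Whi_\infty(w)$ for an infinite admissible word $w$. All these types occur.
\end{thm}

Section~\ref{sec:types} defines the types and gives the ranges of the parameters. Theorem~\ref{thm:Y} has boundedly many types with $n$ spheres, whereas in Theorem~\ref{thm:main} their number grows exponentially with $n$. In Section~\ref{sec:vol} we show that a non-orientable $M$ contains at most $3\vol(M)/V_{oct}$ spheres, and that this is sharp. Here $V_{oct}$ is the volume of a regular ideal octahedron. The sharp constant in the orientable case is $4$ \cite[Theorem 4.1]{Yo}.

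Our models come from colorings of right-angled polyhedra, a method going back to Vesnin~\cite{Ve}; see also \cite{KMT}. Thurston~\cite[Section 6.8]{Th} built chain link complements from four antiprisms. The manifolds for $R_1,\dots,R_8$ are of the kind enumerated by Ratcliffe and Tschantz~\cite{RT}. The idea of constraining intersections by the boundary curves in a cusp is taken from \cite{Yo}, and Theorem~\ref{thm:Y} itself is used in Lemma~\ref{lem:twosided}. For a classification of the spheres in fully augmented link complements, see \cite{MR}.

\section{Description of the types}\label{sec:types}

A sphere is the double of an ideal triangle and has six simple geodesics. Three \emph{seams} join distinct punctures, and three \emph{loops} have both ends at one puncture. A puncture is \emph{twisted} if its peripheral element reverses the orientation of $M$. A two-sided sphere has no twisted puncture, and a one-sided sphere has two. In the latter case we call the loop at the untwisted puncture \emph{free}.

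Let $D$ be a right-angled polyhedron with reflection group $W$. A \emph{coloring} is a homomorphism $c$ from $W$ to an $\mathbb F_2$-vector space such that the faces through any point of $D$ have independent colors. Then $\HH/\ker c$ is a manifold. A \emph{new color} is a vector independent of all the others.

We mostly use $V=\mathbb F_2^2$, whose three colors can be permuted arbitrarily by linear maps. If a face $f$ is an ideal triangle, and $f$ and its neighbors have colors in $V$, then $f$ gives a sphere. The puncture at a vertex of $f$ is twisted exactly when the two neighbors of $f$ there have different colors.

Suppose that a group $G$ of symmetries of $D$ acts affinely on $V$, and that the linear part of each $\psi\in G$ takes $c(f)$ to $c(\psi f)$ for every face $f$. Then $W\rtimes G$ acts on $V$, with $W$ acting by translations. Let $M(D,c,G)$ be the quotient of $\HH$ by the stabilizer of $0$. It is a manifold exactly when the stabilizer of each point of $D$ acts freely on $V$.

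For even $m\ge6$, let $D_m$ be the right-angled ideal antiprism \cite[Section 6.8]{Th}. It has vertices $v_j$ and triangles $t_j=v_{j-1}v_jv_{j+1}$ for $j\in\ZZ/m$. Its two other faces are $F_j\ni v_j$, which depend only on the parity of $j$. The neighbors of $t_j$ are $t_{j\pm1}$ and $F_{j+1}$.

We also use an infinite version $D_\infty$ in the upper half-space over the plane $z=x+iy$. Here $F_0$ is $y=0$, $F_1$ is $y=1$, and $t_j$ lies in the unit hemisphere centered at the point of $F_{j+1}$ with $x=j$. In all cases, $\sigma$ denotes the symmetry $v_j\mapsto v_{j+1}$.

Given a coloring in $V$, put $w_j=0$ if $c(t_j)=c(F_j)$, and $w_j=1$ otherwise. If $c(F_0)=c(F_1)$, every letter is $1$. Otherwise $w_j=1$ means that $t_j$ has the third color. So colorings up to permutation of the colors correspond to admissible words. The puncture of $t_j$ at $v_{j\pm1}$ is twisted exactly when $w_{j\pm1}=1$.

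The cross-section $x=j$ of $D_\infty$ is a triangle of area $\pi/2$, and it gives a surface of area $2\pi$. This surface has two punctures over $\infty$ if $c(F_0)=c(F_1)$, and one otherwise. It has two punctures over $v_j$ if $w_j=0$, and one otherwise. Hence it is a sphere exactly when
\begin{equation}\label{eq:leaf}
w_j=0\quad\text{or}\quad w\text{ consists entirely of 1's}.
\end{equation}
We then call it the \emph{leaf} at $t_j$. It meets $t_j$ in the loop at $v_j$.

\subsection*{$A(w)$, $B(w)$, $B_\infty(w)$, $\Whi_\infty(w)$}

Let $w=w_0\cdots w_{n+1}$ be admissible. Use it to color $t_0,\dots,t_{n+1},F_0,F_1$, and give all other faces new colors.

For $n\ge2$, the type $A(w)$ consists of the spheres $t_1,\dots,t_n$, where the polyhedron is $D_m$ with $m\ge n+6$. For $n\ge1$ and $w\ne010$, the type $B(w)$ consists of $t_1,\dots,t_n$ and their leaves, where the polyhedron is $D_\infty\cap\{-1\le x\le n+2\}$. The zero word gives Yoshida's $A_n$ and $B_{2n}$. Every other word gives a one-sided sphere, and these are the words meant in Theorem~\ref{thm:main}.

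For $n\ge3$, the twisted punctures of $A(w)$ determine $w$ up to reversal. The number of nonzero admissible words is the $(n+4)$th Fibonacci number, which gives the exponential growth.

The type $\Whi_\infty(w)$ consists of all the $t_j$ and their leaves for a coloring of $D_\infty$. The type $B_\infty(w)$ consists of the $t_j$ with $j\ge1$ and their leaves, for the polyhedron bounded by $F_0,F_1,t_0,t_1,\dots$.

\subsection*{$\Whi(w,u)$, $\Whih(w,m)$}

Let $w$ be an admissible cyclic word of length $n\ge3$, extended periodically, and let $G=\langle\sigma^n\rangle$. Then $\sigma^n$ permutes the colors by a linear map $\pi$. We let it act on $V$ by $v\mapsto\pi v+u$.

The type $\Whi(w,u)$ consists of the $n$ spheres $t_j$ and their leaves in $M(D_\infty,c,G)$. We allow every $u\in V$ for which this manifold is non-orientable, which is automatic if $w\ne0$.

The type $\Whih(w,m)$ consists of the $n$ spheres $t_j$ in $M(D_m,c,G)$, in the following cases:
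\begin{itemize}
\item $n\ge8$ is even, $m=n$, and $G$ is trivial;
\item $n\ge4$ is even, $m=2n$, and $u\notin\{0,c(F_0),c(F_1)\}$;
\item $n\ge3$ is odd, $m=4n$, $w\ne1\cdots1$, and $\sigma^n$ acts as a 4-cycle.
\end{itemize}
In each case the choice of $u$ is unique up to symmetry. The manifold is orientable for $w=0$, so we require $w\ne0$.

\subsection*{$\Oct^k$, $T_4(c)$, $Q_1$, $Q_2$}

Let $O=\{|x_1|+|x_2|+|x_3|\le1\}$ be the regular ideal octahedron in the projective model. The \emph{sign} of a face is that of $x_1x_2x_3$.

Each face is adjacent to three of the four faces of the other sign, and these three cannot show all three colors of $V$. This leaves four colorings up to symmetry. In three of them, the positive faces have one color and the negative faces are split as $4+0$ (the checkerboard coloring), $3+1$ or $2+2$. In the fourth, two opposite faces have one color and the other six alternate. The last three colorings give eight spheres, of which $k=3,4,6$ respectively are one-sided. These are the types $\Oct^k$.

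For $T_4(c)$, give one face a new color and color the other seven in $V$. Take the four spheres given by the opposite face and its neighbors. Up to symmetry there are four colorings in which these neighbors have a common color, and two in which they do not. The checkerboard one gives $T_4$, and the other five are the new types.

The types $Q_1$ and $Q_2$ consist of the two spheres given by the faces in $M(O,c,G)$. For $Q_1$, the coloring is the checkerboard one, and $G$ is the group of half-turns about the axes, acting as the translations of $V$. This is the example of Adams and Sherman. For $Q_2$, the coloring is $2+2$, and $G$ is generated by $(x_1,x_2,x_3)\mapsto(-x_2,x_1,-x_3)$, acting as a 4-cycle.

\subsection*{$Q_3$, $Q_4$}

Let $\Lambda$ be generated by $z\mapsto z+4$ and $\varphi(z)=1+i-\bar z$. Let $\gamma(z)=2-1/z$ for $Q_3$, and $\gamma(z)=2-1/\bar z$ for $Q_4$.

Consider the region above the unit hemispheres centered at the points of $(1+i)\ZZ[i]$. Its faces are ideal squares meeting at right angles. Modulo $\Lambda$ it has volume $V_{oct}$ and two faces, centered at $0$ and $2$, which $\gamma$ pairs. The group $\Lambda$ identifies their oriented sides as follows:
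\begin{gather*}
(1,i)\sim(-i,1),\qquad(-1,i)\sim(2-i,1),\\
(-1,-i)\sim(2+i,1),\qquad(3,2+i)\sim(2-i,3).
\end{gather*}
For either $\gamma$ there is one edge cycle, of length four, and it preserves the direction of the edge. All pairings preserve heights on the faces and the Ford horoballs of $\ZZ[i]$. By Poincar\'e's theorem, $\langle\Lambda,\gamma\rangle$ is the group of a manifold of volume $V_{oct}$.

The pairings preserve the directions of the axes. So the planes $y\in\ZZ$ and the planes $x\in\ZZ$ give two embedded surfaces of area $2\pi$. They are spheres, with groups generated by $z+4,\gamma$ and by $\varphi^2,\gamma^{-1}\varphi^2\gamma$. They meet in three geodesics, and their union is $Q_3$ or $Q_4$.

\subsection*{$R_j$, $E_j$, $\overline A_1$}

Let $\PP$ be the right-angled polyhedron bounded by the planes
\begin{align*}
\alpha_1&:x=0,&\alpha_2&:y=0,&\alpha_3&:|z|=1,\\
\beta_1&:y=1,&\beta_2&:x=1,&\beta_3&:|z-1-i|=1.
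\end{align*}
We use the same letters for the reflections. It has ideal vertices $1,i,\infty$, finite vertices $o=\bigcap\alpha_k$ and $o'=\bigcap\beta_k$, and volume $V_{oct}/4$. The face $\alpha_k$ is adjacent to $\beta_l$ only if $k=l$.

Color $\alpha_k$ by the standard basis vector $a_k\in\mathbb F_2^3$ and $\beta_k$ by $b_k$, where $b_1,b_2,b_3$ is a basis and $b_k\ne a_k$. We abbreviate $a_2+a_3$ to $23$, and so on. The manifold has volume $2V_{oct}$, and it is orientable exactly when every $b_k$ has an odd number of terms.

Each face gives an embedded surface of area $2\pi$. Counting punctures shows that $\alpha_k$ gives a sphere exactly when $b_k\equiv a_l$ modulo $a_k$ for some $l\ne k$. This sphere is one-sided exactly when $b_k=a_k+a_l$. The same holds for $\beta_k$ with the two bases exchanged. The types $R_j$ are as follows, where a star marks a one-sided sphere.
\[
\begin{array}{c|c|l}
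&(b_1,b_2,b_3)&\text{spheres}\\\hline
R_1&(2,3,13)&\alpha_1,\alpha_2,\alpha_3^*,\beta_2,\beta_3\\
R_2&(2,23,13)&\alpha_1,\alpha_2^*,\alpha_3^*,\beta_2\\
R_3&(2,23,12)&\alpha_1,\alpha_2^*,\beta_1^*,\beta_2\\
R_4&(2,23,123)&\alpha_1,\alpha_2^*,\beta_2\\
R_5&(3,23,1)&\alpha_1,\alpha_2^*,\alpha_3,\beta_1,\beta_2^*,\beta_3\\
R_6&(3,23,13)&\alpha_1,\alpha_2^*,\alpha_3^*,\beta_1^*,\beta_2^*,\beta_3\\
R_7&(3,23,12)&\alpha_1,\alpha_2^*,\beta_2^*,\beta_3\\
R_8&(13,23,1)&\alpha_1^*,\alpha_2^*,\alpha_3,\beta_1,\beta_3^*
\end{array}
\]

The types $E_1,E_2,E_3$ consist of the two spheres $\alpha_1,\alpha_2$ for $(b_1,b_2)=(12,3)$, $(12,23)$, $(13,23)$, where $\beta_3$ has a new color. The type $\overline A_1$ is a single one-sided sphere.

\subsection*{$\overline T_3$}

Let $L=2\ZZ+2\omega\ZZ$, where $|\omega|=1$ and $\pi/3\le\arg\omega\le2\pi/3$. Let $\Lambda\subset L$ have index two, with $2\notin\Lambda$. The unit hemispheres centered at the points of $L$ are disjoint. Modulo $\Lambda$ there are two of them, and $z\mapsto2-1/\bar z$ pairs them to give a manifold.

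For each pair $\pm u\in L$ with $|u|=2$, the vertical planes through $L$ in the direction $u$ give a sphere containing the geodesic $(0,\infty)$. It is two-sided exactly when $u\in\Lambda$. The union of the spheres for $u=2$ and $u=2\omega$ varies continuously with $\omega$. At $\omega=i$ it is $B(101)$ or $E_3$.

If $L$ is hexagonal, there are three spheres, two of them one-sided. Their union is $\overline T_3$. To obtain a model of finite volume, remove the half-balls over the incircles of the lattice triangles, and double along the resulting totally geodesic boundary.

\section{Proof of the classification}

\subsection{Intersection of two spheres}

Two distinct spheres meet transversally in disjoint simple geodesics. We use the following facts about a sphere.

A loop crosses the opposite seam at a right angle, at a point which we call the \emph{midpoint} of both. Two loops cross at the angle $\pi/3$, away from their midpoints. Any other two simple geodesics are disjoint and share a puncture. On a horocycle around a puncture, the ends of the loop and of the two seams alternate and are equally spaced. If horocycles at the two ends of a simple geodesic have lengths $\ell,\ell'$ and signed distance $d$ along it, then
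\begin{equation}\label{eq:len}
\ell\ell'=4e^{-d}\ \text{ for a seam},\qquad\ell\ell'=16e^{-d}\ \text{ for a loop}.
\end{equation}
When $\ell=\ell'$, the midpoint is equidistant from them.

An intersection geodesic ends in cusps of rank two. We identify such a cusp with a flat torus or Klein bottle. Each puncture in it gives a simple closed geodesic, its \emph{curve}, which is one-sided exactly when the puncture is twisted. The curves of one sphere are disjoint. The crossings of the curves of two spheres are the ends of their intersection geodesics.

On a torus, parallel curves have equal lengths, and they meet a transverse curve in the same number of points. Two curves cross at equally spaced points. On a Klein bottle, a curve is \emph{axial} (parallel to the glide axes) or \emph{normal} (perpendicular to them). The normal curves are two-sided and have equal lengths. Exactly two axial curves are one-sided. They have equal lengths and meet a normal curve once each, at antipodal points. Any other axial curve is twice as long, and meets a normal curve in two points symmetric about these. In particular, two one-sided curves never cross.

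Let $g\subset\Sigma\cap\Sigma'$ be a loop of $\Sigma$, with curve $\lambda$ in a cusp $C$. In \emph{standard position}, $g$ lifts to $(0,\infty)$, $\Sigma$ lifts to $y=0$, and $\lambda$ has length $4$ at height $1$. We measure all curves in $C$ at this height. The midpoint of $g$ is $o$. Along $\lambda$, the ends of $g$ are at the even integers and those of the seams are at the odd integers. The other two punctures lift to $\pm1$, with peripheral elements
\[
\gamma_\pm(z)=\pm2-1/z\ \text{ (untwisted)},\qquad\gamma_\pm(z)=\pm2-1/\bar z\ \text{ (twisted)}.
\]
The sphere $\Sigma'$ lifts to the vertical plane over $\omega\mathbb R$, with $|\omega|=1$. We call an intersection \emph{oblique} if its angle is not $\pi/2$.

\begin{lem}\label{lem:angle}
An oblique intersection geodesic ends in torus cusps. In each of the two spheres, it is a free loop or a seam of a two-sided sphere.
\end{lem}
\begin{proof}
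Curves on a Klein bottle cross at right angles, so no end is twisted. It remains to exclude a loop of a two-sided sphere. In that case $\gamma_+$ takes the line $\omega\mathbb R$ to a line in the direction $\bar\omega$. Both lines bound lifts of $\Sigma'$, so they are parallel and $\omega=\pm i$.
\end{proof}

\begin{lem}\label{lem:SS}
Suppose that $g$ is a loop of both spheres. Then in at least one sphere, both punctures away from $g$ are twisted. If $C$ is a torus, this holds in both spheres.
\end{lem}
\begin{proof}
By \eqref{eq:len}, the curve of $\Sigma'$ also has length $4$. The corresponding elements $\gamma'_\pm$ are $\pm2\omega-\omega^2/z$ or $\pm2\omega-1/\bar z$. For any choice of signs, $\gamma'\gamma^{-1}$ fixes $\infty$. It is a nontrivial rotation if both factors are holomorphic, and it reverses orientation if exactly one is.
\end{proof}

\begin{prop}\label{prop:pair}
If $\Sigma\cap\Sigma'$ contains a loop $g$ of $\Sigma$, then one of the following holds.
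\begin{itemize}
\item[(i)] $\Sigma\cap\Sigma'=g$.
\item[(ii)] $\Sigma\cap\Sigma'$ consists of the three seams of $\Sigma'$, and in a suitable standard position $\Gamma$ contains $z+4$ and $1+i-\bar z$.
\end{itemize}
In both cases $g$ has the same midpoint in $\Sigma$ and $\Sigma'$. If $g$ is a seam of $\Sigma'$, its two curves have length $2$ and are both one-sided or both two-sided.
\end{prop}
\begin{proof}
Suppose that (i) fails. The other intersection geodesics are seams of $\Sigma$ starting on $\lambda$. So $\Sigma'$ meets $\lambda$ in three or four points. Such a seam ends at a crossing of curves $\nu\subset\Sigma$ and $\nu'\subset\Sigma'$, and this is the only point of $\Sigma'$ on $\nu$.

If $\nu$ lay in $C$, it would cross every curve of $\Sigma'$ in $C$. Then $\nu'$ would be the only such curve. It would meet $\nu$ once and the parallel curve $\lambda$ at least three times, which is impossible. Hence $\nu$ and $\nu'$ lie outside $C$, and $\Sigma'$ has one or two curves in $C$.

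Suppose that it has one. This curve meets $\lambda$ at least three times, so $C$ is a torus, and $g$ is a loop of $\Sigma'$. By Lemma~\ref{lem:SS}, the crossing curves $\nu,\nu'$ are both one-sided, a contradiction.

So there are two curves $\mu_1,\mu_2$. They meet $\lambda$ in $2+1$ or $2+2$ points. In the first case $\lambda$ is normal, and the two points of $\mu_1$ are symmetric about the point of $\mu_2$. They must be the ends of $g$. Thus $g$ is the loop of $\Sigma'$ at $\mu_1$, and it crosses the seam from $\mu_2$ to $\nu'$, a contradiction.

In the second case, one seam starts on each $\mu_k$. So each $\mu_k$ meets $\lambda$ at one even and one odd integer. These points are not antipodal, so $\lambda$ is normal and the $\mu_k$ are two-sided axial curves. They have length $2$ by \eqref{eq:len}. After reflecting, $x=1/2$ is a glide axis. This is (ii).

In case (i), if $g$ is a seam of $\Sigma'$, its two curves each meet $\lambda$ once. Hence they have the same length and sidedness. The remaining assertions follow from \eqref{eq:len}.
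\end{proof}

\begin{lem}\label{lem:triple}
If a sphere crosses an intersection geodesic of two other spheres transversally, the three spheres are mutually orthogonal at that point.
\end{lem}
\begin{proof}
In each sphere, two intersection geodesics cross at the point. If they do so at a right angle in all three spheres, we are done. Otherwise they are two loops in some sphere, and the point is not their midpoint. By Proposition~\ref{prop:pair}, the same then holds in all three spheres. The three face angles are $\pi/3$ or $2\pi/3$, so no dihedral angle is right, by the spherical law of cosines. By Lemma~\ref{lem:angle}, all the loops are free. But a sphere has at most one free loop.
\end{proof}

\subsection{The unions with an oblique intersection}\label{sub:obl}

\begin{lem}\label{lem:spread}
If a component has an oblique intersection, each of its spheres has one.
\end{lem}
\begin{proof}
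Let $\Sigma,\Sigma'$ meet obliquely along $g$, and let $\Sigma''$ meet $\Sigma$. By Lemma~\ref{lem:triple}, $\Sigma''$ does not cross $g$. So it has a curve in a cusp at an end of $g$. This curve is oblique to $\Sigma$ or to $\Sigma'$. The assertion follows by connectedness.
\end{proof}

\begin{lem}\label{lem:onesided}
Suppose that a component $X$ has an oblique intersection and a one-sided sphere. Then $X$ is $B(101)$, $E_3$ or $\overline T_3$, and all its intersections are oblique.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:angle} and \ref{lem:spread}, a one-sided sphere $\Sigma$ meets some $\Sigma'$ obliquely along its free loop $g$. Use standard position. The cusp $C$ is a torus, with lattice $\Lambda$, and $\Sigma\cap\Sigma'=g$ by Proposition~\ref{prop:pair}.

We first show that every sphere $\Sigma''$ meeting $\Sigma\cup\Sigma'$ contains $g$. Suppose not. By Lemma~\ref{lem:triple}, $\Sigma''$ has a curve in $C$, say in the unit direction $v$. We claim that this curve crosses $\Sigma$ and $\Sigma'$ only at right angles.

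In a sphere with free loop $g$, the other geodesics at that puncture have a twisted end, so the claim holds. Otherwise $\Sigma'$ is two-sided, with seam $g$. If the curve crosses $\Sigma'$ obliquely, it crosses both curves of $\Sigma'$ in $C$. By Lemma~\ref{lem:angle}, $\Sigma''$ then contains both seams $(\infty,\omega)$ and $(0,\omega)$. Its lift through the first is bounded by a line in the direction $v$. Its lift through the second is taken by $\gamma_+=2-1/\bar z$ to such a line. So it is bounded by a circle with direction $v$ at $0$, and hence direction $\omega^2\bar v$ at $\omega$. The two lifts are disjoint, so $\omega^2\bar v=\pm v$. This contradicts obliqueness and proves the claim.

Thus $v$ is parallel or perpendicular to both $1$ and $\omega$, which is impossible.

Now put $L=\Lambda\cup(2+\Lambda)$ and $h_u(z)=u-1/\bar z$. Since $\lambda$ has length $4$, this is a lattice containing $\Lambda$ with index two. For $u\in2+\Lambda$ we have $h_u\in\Gamma$. For $u\in\Lambda$, the map $h_u^2$ is the product of the translation by $u$ and its conjugate by $\gamma_+$. So $h_u^2\in\Gamma$ for all $u\in L$. As $h_u^2$ is elliptic for $0<|u|<2$, the shortest vectors of $L$ have length $2$.

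A sphere through $g$, in the unit direction $\omega'$, is oblique to $\Sigma$ or $\Sigma'$. By Lemma~\ref{lem:angle}, either $g$ is a seam of it and $2\omega'\in\Lambda$, or $g$ is its free loop and $2\omega'\in2+\Lambda$. So these spheres correspond to pairs of shortest vectors of $L$. There are two of them, or three with $L$ hexagonal. Each one other than $\Sigma$ is oblique to $\Sigma$, so the first part of the proof shows that they form all of $X$. These are the configurations described under $\overline T_3$.
\end{proof}

\begin{lem}\label{lem:twosided}
Suppose that $M$ is non-orientable, that $X$ has an oblique intersection, and that all spheres of $X$ are two-sided. Then $N(X)$ is orientable, and $X$ has a general type of Theorem~\ref{thm:Y} or the type $B_\infty$.
\end{lem}
\begin{proof}
Let $\iota$ be the deck involution of the orientation cover $\widetilde M$. Lift an oblique pair to an oblique pair $\Sigma,\Sigma'$ in a component $\widetilde X$ of $\widetilde M$. Each of $\Sigma,\Sigma'$ is disjoint from its image under $\iota$. We use the descriptions of the types in \cite[Section 2]{Yo}.

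If $\iota\widetilde X\ne\widetilde X$, then $\widetilde X$ projects homeomorphically onto $X$. A manifold with a component of special type or of type $\Whi_\infty$ has no other component. So the lemma holds in this case.

Suppose that $\iota\widetilde X=\widetilde X$. Being free, $\iota$ preserves no sphere and no intersection geodesic. We exclude the types in turn.
\begin{itemize}
\item For $A_n,B_{2n},T_4,B_\infty,\Whi_\infty$, the intersection graph is a tree with simple edges, so $\iota$ preserves a vertex or an edge. For $T_3$ it preserves the common geodesic, and for $\mathit{Mag}_4$ the central sphere.
\item The spheres of $\mathit{Pen}_{10}$ correspond to the triples among five cusps. An involution preserves some triple.
\item In $\Whih_2$, $\widehat{\Whi'}_2$, $\widehat{\mathit{Tet}}_2$ and $\widehat{\mathit{Pen}}_4$, no two spheres are disjoint.
\item The spheres of $\mathit{Bor}_6$ lie in three perpendicular mirrors, and those of $\Oct_8$ are faces of right-angled octahedra. The types $\Whi_{2n}$ and $\Whi'_{4n}$ have a sphere whose only intersection is a loop of another sphere. By Lemmas~\ref{lem:angle} and \ref{lem:spread}, none of these types has an oblique intersection.
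\item In the remaining cyclic chains, all cusps at which the spheres cross have the same modulus $\tau$ \cite[Proposition 5.1]{Yo}. As $\iota$ reverses orientation, $\tau=-\bar\tau$. So all angles are right.
\item In $\widehat{\Oct}_4$, all intersection geodesics end in the unique cusp common to the four spheres. This cusp covers a Klein bottle, so $\Sigma\perp\Sigma'$.
\end{itemize}

There remains $\mathit{Tet}_8$, which determines $\widetilde M$. Glue two copies $O_0,O_1$ of $O$, by the identity on the positive faces and by $\rho(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$ on the negative faces. The result is orientable. The faces give four spheres, some of which meet in two geodesics. The squares $x_1=0$ and $x_2=0$ in each $O_k$ give four more. By Theorem~\ref{thm:Y}, this manifold is $\widetilde M$, and these are all its spheres.

Intersections within each family are orthogonal, while every square meets every face sphere at the angle $\pi/4$. So $\Sigma$ and $\Sigma'$ belong to different families, and $\iota$ preserves each family. It exchanges $O_0$ and $O_1$, say by a symmetry $\psi\colon O_0\to O_1$ preserving the $x_3$-axis.

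Since some square is disjoint from its image, $\psi$ exchanges the other two axes. Since some face sphere is disjoint from its image, $\psi$ reverses $x_3$ and preserves the signs of faces. Hence $\psi^2=\rho$. But $\iota$ is given by $\psi^{-1}$ on $O_1$, and compatibility with the gluing of the positive faces forces $\psi=\psi^{-1}$. This is a contradiction.
\end{proof}

We call a component without oblique intersections \emph{orthogonal}. The last two lemmas give the following criterion.
\begin{itemize}
\item[$(*)$] If $X$ has a right-angled intersection and $N(X)$ is non-orientable, then $X$ is orthogonal.
\end{itemize}

\subsection{The unions with an intersection along a loop}

Miyamoto~\cite{Mi} proved that a hyperbolic 3-manifold $N$ with totally geodesic boundary satisfies $\vol(N)\ge\frac12|\chi(\partial N)|V_{oct}$. Orientability is immaterial, as one may pass to a double cover. Cutting along a sphere, one-sided or not, creates boundary of Euler characteristic $-2$. Therefore
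\begin{equation}\label{eq:miy}
\vol(M)\ge dV_{oct}\quad\text{if $M$ contains $d$ disjoint spheres}.
\end{equation}

\begin{lem}\label{lem:Q}
In case (ii) of Proposition~\ref{prop:pair}, $M$ is the manifold for $Q_3$ or $Q_4$, and $X=\Sigma\cup\Sigma'$.
\end{lem}
\begin{proof}
The group $\Gamma$ contains one of the two groups defining $Q_3$ and $Q_4$, and it equals that group by \eqref{eq:miy}. The three common geodesics end in the Klein bottle $C$, so no third sphere contains one of them. Every other simple geodesic of $\Sigma'$ crosses one of the three, and every other simple geodesic of $\Sigma$ crosses $g$. So a third sphere in $X$ would cross $g$. By Lemma~\ref{lem:triple} it would lift to the hemisphere $|z|=1$. But this hemisphere crosses its image under $1+i-\bar z$.
\end{proof}

For the rest of this subsection, $X$ is orthogonal and case (ii) does not occur in $X$. Let $\Sigma,\Sigma'$ be a pair as in case (i), in standard position with $\omega=i$. Put
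\[
J=\langle\alpha_1,\alpha_2,\alpha_3\rangle\cong\mathbb F_2^3,\qquad W_0=\langle J,\beta_1,\beta_2\rangle.
\]
Since $\Gamma$ is torsion-free, $\Omega=\Gamma\backslash\Gamma J$ consists of eight cosets. We identify it with $\mathbb F_2^3$.

The sphere $\Sigma$ is the ideal square with vertices $\infty,1,0,-1$, folded at $\pm1$. Its peripheral element at $1$ is $\beta_2\alpha_3$ if untwisted and $\beta_2\alpha_3\alpha_2$ if twisted. Thus right multiplication by $\beta_2$ preserves $\Omega$. It adds $a_3$ or $a_2+a_3$, according to the twisting of the puncture $1$ or $-1$ selected by the first coordinate $\epsilon$.

Likewise $\beta_1$ adds $a_3$ or $a_1+a_3$ if $g$ is a loop of $\Sigma'$. It adds $a_2$ or $a_1+a_2$ if $g$ is a seam of $\Sigma'$. One-sided curves do not cross each other, and curves that cross twice are two-sided. Together with Lemma~\ref{lem:SS} and Proposition~\ref{prop:pair}, this leaves seven cases up to symmetry:
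\begin{equation}\label{eq:table}
\begin{array}{c|cccc|ccc}
&B(000)&B(101)&B(001)&B(111)&E_1&E_2&E_3\\\hline
\beta_1&2&2&2&3&12&12&13\\
\beta_2&3&23&a_3+\epsilon a_2&23&3&23&23
\end{array}
\end{equation}
These data determine the groups of the two spheres, and hence the type of their union.

\begin{lem}\label{lem:third}
A third sphere $\Sigma''$ meeting $\Sigma\cup\Sigma'$ lifts to a $W_0$-translate of $\alpha_3$, $\beta_1$ or $\beta_2$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] The pair is in the left part of \eqref{eq:table}, and $\Sigma''$ misses $\Sigma'$. It meets $\Sigma$ in one geodesic, which is a seam of both and starts on $\lambda$. The curve of $\Sigma''$ there has length $2$.
\item[(b)] $\Gamma\beta_3\in\Omega$.
\end{itemize}
\end{lem}
\begin{proof}
If $\Sigma''$ crosses $g$, it lifts to $\alpha_3$. Then $(-1,1)$ and $(-i,i)$ are a loop and the opposite seam of $\Sigma''$, in some order. So it has a peripheral element in $\beta_3J$, and (b) holds.

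Otherwise $\Sigma''$ meets $\Sigma\cup\Sigma'$ only in geodesics ending in $C$. It does not contain $g$, as $X$ is orthogonal. If $g$ is a seam of $\Sigma'$, then $\Sigma''$ contains no loop of $\Sigma'$. Indeed, a curve $y=\pm1/2$ would give two crossing loops. So the curves of $\Sigma''$ in $C$ lie over lines on which $x$, or $y$, is an odd integer.

We treat $x$ odd; the other case is symmetric. Then $\Sigma''$ misses $\Sigma'$. A curve of $\Sigma''$ meets the lifts $y\in2\ZZ$ of $\Sigma$ only in seams, so it has length $2$ or $4$. Length $2$ requires that $\beta_1\alpha_2$ or $\beta_1\alpha_2\beta_2$ fix a point of $\Omega$. This happens only in the left part of \eqref{eq:table}. The corresponding condition for $y$ odd never holds.

The punctures $\pm1$ of $\Sigma$ lie outside $C$, since their curves do not cross $\Sigma'$. So if $\Sigma''\cap\Sigma$ is one geodesic, it is not a loop of $\Sigma''$, and (a) holds.

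Otherwise it consists of two geodesics, which are seams of $\Sigma''$ by Proposition~\ref{prop:pair}. Then $\Sigma''$ is the square with vertices $\infty,1,1+i,1+2i$ and center $o'$. It is folded at $1$ and $1+2i$ if it has one curve of length $4$ in $C$. It is folded at $\infty$ and $1+i$ if it has two curves of length $2$.

In both cases, some $\delta\in\Gamma$ takes $1+i$ to $\infty$, takes $\beta_2$ to a plane with $x$ odd, and takes $o'$ to a point of height $1$ with $x$ and $y$ odd. Then $\delta\beta_3$ has the form $(x,y)\mapsto(\pm x+2k,\pm y+2l)$. So it lies in $W_0$, and (b) holds.
\end{proof}

\begin{lem}\label{lem:R}
If (b) holds for some third sphere and $M$ is non-orientable, then $X$ is one of $R_1,\dots,R_8$, and $M$ is the corresponding manifold.
\end{lem}
\begin{proof}
The group $\langle\beta_1,\beta_2\rangle$ has two orbits in $\Omega$. It commutes with $\beta_3$, and $\langle\beta_1,\beta_2,\beta_3\rangle$ acts freely on the cosets of $\Gamma$. So (b) implies that $\beta_3$ exchanges these two orbits.

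Since $\beta_3$ is an involution commuting with $\beta_1,\beta_2,\alpha_3$, it is a translation by a vector $b_3$. In the case $B(001)$ this follows from commuting with $\beta_1$ and $\alpha_3$. The translation then changes $\epsilon$ and fails to commute with $\beta_2$, so this case is impossible. Also $b_3\ne a_3$, since $\alpha_3\beta_3$ is a rotation. Thus $M$ is covered by the manifold $M'$ of a coloring $(b_1,b_2,b_3)$ of $\PP$.

Lift the surfaces $\alpha_1,\alpha_2\subset M'$ to $\HH$. The complementary regions are the translates of $\langle\alpha_3,\beta_1,\beta_2,\beta_3\rangle\PP$. This group preserves the plane $\beta_3$. So the region meets the sphere at infinity in one circle and a countable set, and $\beta_3$ is the only plane it contains.

The union $\alpha_1\cup\alpha_2$ maps homeomorphically onto $\Sigma\cup\Sigma'$, so it is a connected component of the preimage. Any other connected component would give two crossing planes in a complementary region. Hence $M'=M$. By Lemma~\ref{lem:third}, every sphere in $M$ comes from a face of $\PP$.

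We may permute the indices and exchange the two bases. The possibilities are then as follows.
\[
\begin{array}{c|cccccc}
(b_1,b_2)\ \backslash\ b_3&1&2&12&13&23&123\\\hline
(2,3)&\text{or.}&&R_1&R_1&&\text{or.}\\
(2,23)&R_1&&R_3&R_2&&R_4\\
(3,23)&R_5&&R_7&R_6&&R_7\\
(12,3)&R_1&R_5&&R_2&R_8&\\
(12,23)&R_2&R_6&&&&\times\\
(13,23)&R_8&R_8&&&&\times
\end{array}
\]
A blank means that the vectors are dependent, and ``or.'' that the manifold is orientable. The sign $\times$ means that none of $\alpha_3,\beta_1,\beta_2$ gives a sphere.
\end{proof}

\subsection{The unions along seams}

Let $Y$ be a connected union of at least two spheres. Suppose that they meet only at right angles, and only in geodesics that are seams of both. Call these seams \emph{occupied}.

Lift one of the two ideal triangles of a sphere in $Y$, and choose a side of it. Across each occupied edge, adjoin the triangle of the other sphere that lies on the chosen side, and choose its side facing the first triangle. Continue in this way. We call the resulting set of triangles the \emph{patch}. Its adjacency graph covers the intersection graph of $Y$, which has one edge for each intersection geodesic.

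Let $W$ be generated by the reflections in the planes of the patch triangles and in the planes perpendicular to them through their edges.

\begin{lem}\label{lem:color}
The group $\Gamma\cap W$ is the kernel of a surjection $c\colon W\to V$. This surjection is injective on the stabilizer of each point of $\HH$.
\end{lem}
\begin{proof}
Let $W_\Delta$ be generated by the four reflections attached to a triangle $\Delta$. The group of the corresponding sphere has index four in $W_\Delta$. A transversal is the group $H$ generated by the two reflections at any one edge. So $\Gamma W_\Delta=\Gamma H$.

Adjacent triangles share such an $H$. Hence $\Gamma W_\Delta$ is independent of $\Delta$, and $W$ acts transitively on these four cosets of $\Gamma$. Point stabilizers act freely because $\Gamma$ is torsion-free. In particular, each generator acts as a product of two disjoint transpositions. These permutations generate a copy of $V$.
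\end{proof}

A neighborhood of $Y$ is glued from four copies of a collar of the patch according to $c$. So when the patch maps bijectively to the spheres of $Y$, the colored patch determines the type of $Y$.

The \emph{width} of a triangle at a vertex is half the length of the corresponding curve. We use two rules.
\begin{itemize}
\item[(W1)] For adjacent triangles, the ratios of their widths at the two common vertices are reciprocal. This is \eqref{eq:len}.
\item[(W2)] Two neighbors of a triangle have equal widths at the vertex they share. Indeed, their curves are parallel and pass through antipodal points of a third curve, so they have equal lengths.
\end{itemize}

\begin{lem}\label{lem:patch}
The patch is one of the following.
\begin{itemize}
\item[(a)] A set of faces of $O$ that includes the four faces at some vertex.
\item[(b)] A face of $O$ together with its three neighbors.
\item[(c)] A strip of triangles $t_j=v_{j-1}v_jv_{j+1}$, in which the width of $t_{j\pm1}$ at $v_j$ is $s$ times that of $t_j$, for a constant $s\ge1/2$.
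\end{itemize}
In (c), if $s=1/2$, the strip lies in $D_\infty$. If $s>1/2$, it is either a finite linear strip or the set of all $t_j$ in some $D_m$, with $s=1/(2\cos(2\pi/m))$.
\end{lem}
\begin{proof}
Suppose that four successive triangles share the vertex $\infty$. By (W2), they stand over the sides of a rectangle. The group $W$ contains the reflections in the hemispheres having these sides as diameters. If the rectangle is not a square, the two larger hemispheres intersect. A smaller one is perpendicular to both, so the three have a common point. Its stabilizer has order at least eight, contrary to Lemma~\ref{lem:color}. So the ratio of widths is $1$. By (W1) and (W2) it is $1$ throughout the patch, and we obtain (a).

Now suppose that no four triangles share a vertex in this way. If some triangle has three neighbors, these have no further neighbors. The three ratios of widths at its vertices have pairwise products $1$, so they equal $1$. This is (b).

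Otherwise the patch is a zigzag strip, and $s$ is constant by (W1) and (W2). Normalize
\[
v_j=\infty,\quad v_{j-1}=0,\quad v_{j+1}=1,\quad v_{j-2}=is,\quad v_{j+2}=1+is.
\]
The perpendicular planes through the edges $v_kv_{k+2}$ coincide for all $k$ of a given parity. They are $F_j\colon y=s$ and the hemisphere $F_{j+1}$ with diameter $[0,1]$. If $s<1/2$, they cross at an acute angle, contrary to Lemma~\ref{lem:color}. If $s=1/2$, they are tangent, and the strip lies in $D_\infty$.

Let $s>1/2$. The strip with parameter $s$ is unique up to isometry, so it has a shift $\sigma$. Then $\sigma^2$ is a rotation about the common perpendicular of $F_0$ and $F_1$. The foot of this perpendicular on $F_j$ lies over $1/2+is$ at height $\sqrt{s^2-1/4}$. So the angle of rotation $\vartheta\in(0,\pi)$ satisfies $\cos(\vartheta/2)=1/(2s)$.

The edges $v_kv_{k+2}$ in $F_0$ cannot cross, since all intersections in $Y$ are seams. Unless the strip has two ends, this forces $\vartheta=4\pi/m$ for an even $m\ge6$. Then $s$ is the parameter of $D_m$, and the strip closes up as in $D_m$.
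\end{proof}

In case (c), the colors of the $t_j$, of $F_0,F_1$, and of the planes $t_0$ and $t_{n+1}$ at the ends (if any) define an admissible word $w$. If the patch has an end or is as in (b), its graph covers only itself, so its triangles give distinct spheres.

\begin{lem}\label{lem:closed}
In case (a), let $D=O$. If the patch consists of all $t_j$ in $D_m$, with $m\le\infty$, let $D=D_m$. Then $M=M(D,c,G)$ for a group $G$ of symmetries preserving the patch. No nontrivial element of $G$ fixes a point on an edge. The spheres of $Y$ correspond to the $G$-orbits in the patch, and $\pi_1(Y)\to\Gamma$ is onto.
\end{lem}
\begin{proof}
Here $W$ is the reflection group of $D$. Since each $W_\Delta$ maps onto $V$, the $W$-orbit of the patch consists of lifts of triangles of $Y$. It is a connected component of the preimage of $Y$.

Its complementary regions are the translates of $W'D$, where $W'$ is generated by the faces outside the patch. This group is elementary: it fixes a vertex of $O$, or it lies in $\langle F_0,F_1\rangle$. So these regions meet the sphere at infinity in countable sets and contain no plane. Hence the preimage of $Y$ is connected and equals the $W$-orbit of the patch.

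It follows that $\Gamma W=W\rtimes G$ for a group $G$ preserving the patch, and that $\Gamma$ has index four in it. The action on the four cosets normalizes the translations, so it is affine. The stabilizer in $W$ of a point on an edge already has order four, so no nontrivial element of $G$ fixes such a point.
\end{proof}

\begin{lem}\label{lem:leaf}
Suppose that the patch is a strip in $D_\infty$ containing $t_j$. Then the plane $x=j$ projects to a sphere in $M$ if and only if \eqref{eq:leaf} holds.
\end{lem}
\begin{proof}
The quotient $S$ of this plane by its stabilizer in $\ker c$ has the least possible area $2\pi$. So the stabilizer in $\Gamma$ is no larger. It remains to show, under \eqref{eq:leaf}, that the immersion $f\colon S\to M$ is injective.

Let $\Sigma$ be the sphere $t_j$, let $\Sigma'$ be a neighbor in $Y$, and let $C$ be the cusp at $v_j$. The curve of $\Sigma'$ at $v_j$ meets $\Sigma$ only once. So $\Sigma$ has a single curve $\lambda$ in $C$.

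Let $g\subset S$ be the geodesic mapped to the loop of $\Sigma$ at $v_j$. The map $f$ is injective on $g$. The curves of $S$ at the ends of $g$ are parallel to those of $\Sigma'$ and distinct from them. They meet $\lambda$ only in the ends of $f(g)$. This is clear on a torus or if $\lambda$ is one-sided. If $\lambda$ is normal, the one-sided curves pass through its seams, and the two ends of $f(g)$ lie on one axial curve.

Each of $f^{-1}(\Sigma)$ and $f^{-1}(\Sigma')$ consists of disjoint simple geodesics, and $f(g)$ misses $\Sigma'$. Any of these geodesics other than $g$ is disjoint from $g$, and so shares a puncture with it. The previous paragraph excludes this. Thus $f^{-1}(\Sigma\cup\Sigma')=g$. In particular, no other puncture of $S$ maps to $C$, since its curve would cross $\Sigma$ or $\Sigma'$.

A complete geodesic of double points of $f$ cannot meet $g$, because $f^{-1}(\Sigma)=g$ and $f$ is injective on $g$. So it lies in a once-punctured monogon or bigon of $S\setminus g$, and it ends at a puncture of $g$. This gives a crossing between curves of $S$ in $C$. But these curves are parallel.
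\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof that the lists in Theorems~\ref{thm:main} and \ref{thm:inf} are complete]
By Theorem~\ref{thm:Y}, we may assume that $M$ is non-orientable. A single sphere is $A_1$ or $\overline A_1$. By Section~\ref{sub:obl}, we may assume that $X$ is orthogonal and has at least two spheres.

\emph{Case 1: no intersection geodesic is a loop.} Take $Y=X$ and apply Lemma~\ref{lem:patch}. Case (b) gives $T_4$ or $T_4(c)$.

In case (a), the group $G$ of Lemma~\ref{lem:closed} fixes the center of $O$. So it acts freely on $V$ and has order $1$, $2$ or $4$. Its involutions act by translations and therefore preserve colors.

The group $G$ contains no reflection and no half-turn about the midpoint of an edge. It contains no quarter-turn, which would make a sphere of the patch cross itself. It does not contain $-1$, since the four antipodal pairs of faces are mutually adjacent. Four possibilities remain.
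\begin{itemize}
\item $G$ is trivial. Since $M$ is non-orientable, we obtain $\Oct^k$.
\item $G$ is the group of half-turns about the axes. It is transitive on the faces of each sign, and we obtain $Q_1$.
\item $G$ is generated by a rotary reflection of order four. Its linear part on $V$ exchanges two colors. So the faces of each sign either all have the third color or alternate between these two. Adjacency forces one sign of each kind, and we obtain $Q_2$.
\item $G$ is generated by a half-turn about an axis, acting as a translation by $u$. If no face has the color $u$, then $M$ is orientable. So let $c(f)=u$. The plane through the axis and the center of $f$ cuts $O$ in a kite of area $\pi$. The two kites in $M$ form an embedded surface with two punctures at the pole on $f$ and one at the other pole. It is a sphere meeting $f$ in a loop, contrary to the assumption of Case~1.
\end{itemize}

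In case (c), Lemma~\ref{lem:leaf} shows that $s>1/2$, because \eqref{eq:leaf} holds for one of any two consecutive indices. A finite linear strip gives $A(w)$. Otherwise Lemma~\ref{lem:closed} applies to $D_m$. A symmetry reversing the strip fixes a point on an edge, so $G=\langle\sigma^n\rangle$, where $n$ is the number of spheres. As before, $|G|=m/n$ is $1$, $2$ or $4$.

If $G$ contains the half-turn about the axis, this acts as a translation by some $u\ne0$. It fixes the centers of $F_0$ and $F_1$, so $u\ne c(F_0),c(F_1)$.

If $m=2n$, then $\sigma^n$ preserves colors. For odd $n$ this would give $c(F_0)=c(F_1)$, and the alternating colors of the $t_j$ would not be preserved. So $n$ is even.

If $m=4n$, the linear part of $\sigma^n$ fixes only the color $u$. So it moves $c(F_0)$. Hence $n$ is odd and $c(F_0)\ne c(F_1)$.

Finally, $m=n=6$ is impossible, since $F_0$ would then be a further sphere in the patch. Thus $X$ is $\Whih(w,m)$.

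\emph{Case 2: some intersection geodesic is a loop.} Lemmas~\ref{lem:Q} and \ref{lem:R} give the types $Q_3$, $Q_4$ and $R_j$. So assume that neither lemma applies to any pair in $X$. If $X$ has only two spheres, it is in \eqref{eq:table}.

Otherwise, in every pair $\Sigma,\Sigma'$ meeting along a loop, the sphere $\Sigma'$ meets only $\Sigma$, by Lemma~\ref{lem:third}(a). Remove all such $\Sigma'$ to obtain $Y$. All occupied seams of $\Sigma$ end at the puncture $p$ of its loop, where the ratio of widths is $2$. So the patch is a strip.

If $\Sigma=t_j$ has two neighbors, then $p=v_j$. Suppose that $\Sigma=t_1$ is an end and $p=v_2$. A triangle $t_3$ would have a curve at $v_2$ parallel to that of $t_1$, and this would cross $\Sigma'$. So the strip has only two triangles, and we relabel it so that $p=v_1$.

In all cases $s=1/2$, and the removed spheres lie in planes $x=j$. By Lemma~\ref{lem:leaf}, they are exactly the leaves. A strip with an end gives $B(w)$ or $B_\infty(w)$. Otherwise Lemma~\ref{lem:closed} gives $\Whi_\infty(w)$ or $\Whi(w,u)$. Here $n\ge3$ by Lemma~\ref{lem:third}(a).

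In the cyclic and sporadic cases, $\pi_1(X)\to\Gamma$ is onto or $X$ has a one-sided sphere. So $N(X)$ is non-orientable. The unions with orientable neighborhoods found in Cases 1 and 2 are $A_n$, $B_{2n}$, $T_4$ and $B_\infty$.
\end{proof}

\begin{proof}[Proof that all the types occur]
We show that each union in Section~\ref{sec:types} is a whole component $X$ of its model. For $\overline T_3$, $Q_3$ and $Q_4$, this follows from Lemmas~\ref{lem:onesided} and \ref{lem:Q}. Infinite types with $w=0$ are those of \cite{Yo}. In the other cases with at least two spheres, $X$ is orthogonal by $(*)$.

By Case 2, an orthogonal component with an intersection along a loop is a pair in \eqref{eq:table}, a strip in $D_\infty$ with its leaves, or one of $Q_3,Q_4,R_j$. In the last case $\vol(M)\le2V_{oct}$. In all these cases, the ratios of widths along common seams lie in $\{1/2,1,2\}$.

For $A(w)$ and $\Whih(w,m)$ we have $1/2<s<1$. So $X$ has no intersection along a loop, and its patch is a strip. For $A(w)$ the strip cannot be extended, because $t_0,t_{n+1},F_0,F_1$ give surfaces of area at least $4\pi$.

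For $\Oct^k$, $Q_1$, $Q_2$ and $T_4(c)$, some sphere has all three seams occupied. The volume is $4V_{oct}$, $V_{oct}$ or $8V_{oct}$, and in the case $V_{oct}$ the two spheres share no loop. So the previous list shows that $X$ has no intersection along a loop. In the first three models all seams are occupied. For $T_4(c)$, the unoccupied seams lie on surfaces of area $4\pi$.

For $B(w)$, $\Whi(w,u)$ and the infinite types, the volume exceeds $2V_{oct}$. So $X$ is a strip with its leaves. It cannot be extended, because the planes $t_0$ and $t_{n+1}$, when present, give surfaces of area at least $4\pi$.

For $E_j$ the volume is $4V_{oct}$, so Lemmas~\ref{lem:third} and \ref{lem:R} exclude a third sphere. For $R_j$, Lemma~\ref{lem:third} shows that every sphere of $X$ comes from a face of $\PP$.

Finally, for the coloring $(12,23,123)$ of $\PP$, the proof of Lemma~\ref{lem:R} shows that the spheres are exactly $\alpha_1,\alpha_2,\beta_3$. The sphere $\beta_3$ is one-sided and misses the other two, so it has the type $\overline A_1$.
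\end{proof}

\section{Volume and number of spheres}\label{sec:vol}

\begin{thm}
The spheres in a non-orientable hyperbolic 3-manifold $M$ can be divided into three families, each consisting of disjoint spheres. If $M$ contains $k$ spheres, then
\[
k\le3\vol(M)/V_{oct}.
\]
Equality holds for the manifolds of $R_5$ and $R_6$.
\end{thm}
\begin{proof}
By the classification and Lemma~\ref{lem:twosided}, the intersection graph of a component, with multiple edges ignored, is a tree, a cycle with pendant vertices, the graph of a cube, or a subgraph of the graph of a triangular prism. Each of these is 3-colorable. So $M$ has at least $k/3$ disjoint spheres, and \eqref{eq:miy} gives the inequality. The manifolds of $R_5$ and $R_6$ have six spheres and volume $2V_{oct}$.
\end{proof}

In particular, the inequality $k\le4\vol(M)/V_{oct}$ of \cite[Theorem 4.1]{Yo} holds for every hyperbolic 3-manifold, with no new case of equality.

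\end{document}
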